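\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Nott}[thm]{Notation}
\newtheorem{Ex}[thm]{Example}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1}}}

\begin{document}

\title[Degenerate Cahn-Hilliard equation on bounded domains]{Degenerate Cahn-Hilliard equation on bounded domains: The local limit and its Neumann condition}
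\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlocal Cahn-Hilliard equation with degenerate mobility is known to converge to the local one on the torus. Elbar and Skrzeczkowski left open the case of a bounded domain, where the entropy no longer controls second derivatives. We prove the convergence on every bounded Lipschitz domain and in every dimension, for the mobility $u$ with potentials of polynomial growth and for the mobility $u(1-u)$ with the Flory-Huggins potential. The limit satisfies the homogeneous Neumann condition. The main tool is a nonlocal Bernis inequality, which bounds the nonlocal Laplacian in $L^2$ by the degenerate energy dissipation, uniformly in the range of the interaction.
\end{abstract}

\maketitle

\section{Introduction}

The passage from the nonlocal to the local Cahn-Hilliard equation is well understood for a constant mobility, both on the torus and on bounded domains \cite{MRST,DRST,DST1,DST2,AH}. For a degenerate mobility it has been justified on the torus \cite{ES1,CES,ES2}, and the case of a bounded domain is posed as an open problem in \cite[Section 1.4]{ES1}. In this paper we solve that problem.

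Let $\Omega\subset\R^d$, $d\ge1$, be a bounded connected Lipschitz domain with outward normal $\vec n$, and let $\Omega_T=(0,T)\times\Omega$. We study
\begin{equation}\label{eq:NL}
\begin{aligned}
\p_t u&=\DIV(m(u)\nabla\mu),\qquad \mu=B_\eps[u]+F'(u)&&\text{in }\Omega_T,\\
m(u)\,\p_{\vec n}\mu&=0&&\text{on }(0,T)\times\p\Omega,
\end{aligned}
\end{equation}
with initial datum $u^0$, where
$$
B_\eps[u](x)=\frac1{\eps^2}\int_\Omega\omega_\eps(x-y)(u(x)-u(y))\diff y,\qquad \omega_\eps(x)=\eps^{-d}\omega(x/\eps).
$$
The kernel $\omega$ is nonnegative, even, Lipschitz and supported in the closed unit ball. For some $D>0$ it satisfies
$$
\omega(0)>0,\qquad\int_{\R^d}\omega(y)\diff y=1,\qquad\int_{\R^d}y_iy_j\,\omega(y)\diff y=2D\,\delta_{ij}.
$$
The expected limit as $\eps\to0$ is
\begin{equation}\label{eq:L}
\begin{aligned}
\p_t u&=\DIV(m(u)\nabla\mu),\qquad \mu=-D\Delta u+F'(u)&&\text{in }\Omega_T,\\
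\p_{\vec n}u&=m(u)\,\p_{\vec n}\mu=0&&\text{on }(0,T)\times\p\Omega.
\end{aligned}
\end{equation}
There are three reasons to study this limit.
\begin{itemize}
\item The equation describes tissues and mixtures, which usually fill a bounded region.
\item The condition $\p_{\vec n}u=0$ is absent from \eqref{eq:NL}. It has to be produced by the limit, also at boundary points where the mobility vanishes.
\item The two obstacles named in \cite{ES1} are the loss of the entropy estimate and the lack of an $L^2$ bound on $B_\eps[u]$. We show that this bound holds and that the energy alone implies it.
\end{itemize}

\subsection{Main result}

\begin{Ass}[mobility and potential]\label{ass}
One of the following holds for some $\gamma\ge0$ and $c,C>0$.
\begin{enumerate}[label=(\Roman*)]
\item $K=[0,\infty)$, $m(s)=s$, $F\in C^2(K)$ and, for some $k\ge2$,
$$
c\,(1+s^{k-2})\le F''(s)+\gamma\le C\,(1+s^{k-2}).
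$$
\item $K=[0,1]$, $m(s)=s(1-s)$, $F\in C(K)\cap C^2(0,1)$ and $-\gamma\le F''\le C/m$.
\end{enumerate}
\end{Ass}

\begin{Ex}
Case (I) contains $s^k$, the double well $s^2(s-1)^2$ and their perturbations by any function with bounded second derivative. This is the class of \cite{ES1}, without the smallness condition imposed there on the perturbation. Case (II) contains the Flory-Huggins potential $s\log s+(1-s)\log(1-s)-\theta(s-\frac12)^2$ of \cite{ES2}.
\end{Ex}

\begin{Nott}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $(f)_A$ for the mean of $f$ over $A$, and $V(x,r)=\{y\in\Omega:|x-y|<r\}$. We set
$$
\cE_\eps(f,g)=\frac1{2\eps^2}\int_\Omega\int_\Omega\omega_\eps(x-y)(f(x)-f(y))(g(x)-g(y))\diff x\diff y=\int_\Omega B_\eps[f]\,g
$$
and $\cE_\eps(f)=\cE_\eps(f,f)$. The energies and the entropy are
$$
E_\eps[u]=\frac12\cE_\eps(u)+\int_\Omega F(u),\qquad E[u]=\frac D2\|\nabla u\|^2+\int_\Omega F(u),\qquad\Phi[u]=\int_\Omega\phi(u),
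$$
where $\phi''=1/m$ and $\phi(\frac12)=\phi'(\frac12)=0$. Note that $0\le\phi(s)\le C(1+s^2)$ on $K$. Throughout, $\eps<\eps_0$, where $\eps_0$ is small and depends only on $\Omega$, $\omega$ and $F$. Constants do not depend on $\eps$, except in Section~\ref{sec:ex}.
\end{Nott}

We say that $(u,J)$ satisfies the continuity equation if
\begin{equation}\label{eq:cont}
\int_{\Omega_T}u\,\p_t\varphi+\int_\Omega u^0\varphi(0)=\int_{\Omega_T}J\cdot\nabla\varphi
\quad\text{for all }\varphi\in C^1_c([0,T)\times\overline\Omega).
\end{equation}

\begin{Def}\label{def:NL}
Let $u\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$ take values in $K$. Define $\nabla\mu=\nabla B_\eps[u]+F''(u)\nabla u$ on $\{m(u)>0\}$ and $\nabla\mu=0$ elsewhere. We call $u$ a weak solution of \eqref{eq:NL} if
\begin{gather}
E_\eps[u(t)]+\int_0^t\int_\Omega m(u)|\nabla\mu|^2\le E_\eps[u^0]\quad\text{for a.e. }t,\label{eq:energy}\\
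\int_{\Omega_T}\nabla u\cdot\nabla\mu\le\Phi[u^0],\label{eq:entropy}
\end{gather}
and \eqref{eq:cont} holds with $J=m(u)\nabla\mu$.
\end{Def}

\begin{Def}\label{def:L}
A function $u\in L^\infty(0,T;H^1(\Omega))$ with values in $K$ is a weak solution of \eqref{eq:L} if $\Delta u\in L^2(\Omega_T)$, $m(u)F''(u)\nabla u\in L^1(\Omega_T)$,
\begin{equation}\label{eq:neumann}
\int_{\Omega_T}\nabla u\cdot\nabla\varphi=-\int_{\Omega_T}\Delta u\,\varphi\quad\text{for all }\varphi\in L^2(0,T;H^1(\Omega)),
\end{equation}
and there is $J\in L^1(\Omega_T;\R^d)$ satisfying \eqref{eq:cont} and
\begin{equation}\label{eq:flux}
\int_{\Omega_T}J\cdot\xi=D\int_{\Omega_T}\Delta u\,\DIV(m(u)\xi)+\int_{\Omega_T}m(u)F''(u)\nabla u\cdot\xi
\end{equation}
for all Lipschitz vector fields $\xi$ with $\xi\cdot\vec n=0$ a.e. on $(0,T)\times\p\Omega$.
\end{Def}

Identity \eqref{eq:neumann} is the weak form of $\p_{\vec n}u=0$. The use of a flux $J$ follows Elliott and Garcke \cite{EG}.

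\begin{thm}[Existence for the nonlocal problem]\label{thm:ex}
Let Assumption~\ref{ass} hold, and let $u^0\in L^2(\Omega)$ take values in $K$, with $F(u^0)\in L^1(\Omega)$. Then \eqref{eq:NL} has a weak solution for every $T>0$.
\end{thm}

The main result is the following.

\begin{thm}[Nonlocal-to-local convergence on Lipschitz domains]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $u^0\in H^1(\Omega)$ take values in $K$, with $F(u^0)\in L^1(\Omega)$. Let $u_\eps$ be any weak solutions of \eqref{eq:NL}. Then $\{B_\eps[u_\eps]\}$ is bounded in $L^3(0,T;L^2(\Omega))$, and every sequence $\eps\to0$ has a subsequence along which
$$
u_\eps\to u\ \text{ in }L^2(0,T;H^1(\Omega)),\qquad B_\eps[u_\eps]\weak-D\Delta u\ \text{ in }L^3(0,T;L^2(\Omega)).
$$
The limit $u$ is a weak solution of \eqref{eq:L}, and for a.e. $t$
\begin{equation}\label{eq:energylimit}
E[u(t)]+\int_0^t\int_{\{m(u)>0\}}\frac{|J|^2}{m(u)}\le E[u^0].
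\end{equation}
\end{thm}

\begin{rem}
If $\Omega$ is smooth, elliptic regularity gives $u\in L^3(0,T;H^2(\Omega))$, and $\p_{\vec n}u=0$ holds in the sense of traces. Taking $\xi=\nabla\varphi$ with $\p_{\vec n}\varphi=0$ in \eqref{eq:flux} gives the weak formulations used in \cite{ES1,ES2}.
\end{rem}

The proof rests on a functional inequality in which no boundary condition is assumed.

\begin{thm}[Nonlocal Bernis inequality]\label{thm:bernis}
Let $(K,m)$ be as in (I) or (II). There is $C=C(\Omega,\omega)$ such that every $u\in H^1(\Omega)$ with values in $K$ satisfies
$$
\|B_\eps[u]\|^3\le C\int_\Omega m(u)\,|\nabla B_\eps[u]|^2.
$$
\end{thm}

\subsection{Important components of the proof}

The argument has three parts.
\begin{itemize}
\item The model for Theorem~\ref{thm:bernis} is a local computation. If $u>0$ and $\p_{\vec n}u=0$, then
$$
\|\Delta u\|^2=-\int_\Omega\nabla u\cdot\nabla\Delta u\le2\,\|\nabla\sqrt u\|\Big(\int_\Omega u|\nabla\Delta u|^2\Big)^{1/2}.
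$$
It therefore suffices to know that $\|\nabla\sqrt u\|^2\le C\|\Delta u\|$. We prove the nonlocal version $\cE_\eps(\sqrt u)\le C\|B_\eps[u]\|$ in Appendix~\ref{app:LV}. Second derivatives are not available on a Lipschitz domain, so the proof uses only Poincar\'e inequalities and the maximal function.
\item The first step of this computation has no direct nonlocal analogue. The form $\cE_\eps(u,B_\eps[u])$ compares values of $B_\eps[u]$ at points which may be separated by a region where $u$ vanishes, and the dissipation gives no information there. We test instead with $\max\{B_\eps[u],-\sigma u/\eps^2\}$ for a small $\sigma$. Near such regions this is a decreasing function of $u$, which gives the right sign. Elsewhere, positivity of $u$ propagates at the scale $\eps$ (Lemma~\ref{lem:chain}).
\item A bound on $B_\eps[u_\eps]$ in $L^2$ yields the Neumann condition, as in the work of Davoli, Scarpa and Trussardi \cite{DST2} for a constant mobility. It also yields the convergence of $\cE_\eps(u_\eps)$. The inequality \eqref{eq:entropy} is needed only to bound $\nabla u_\eps$ and to prove its strong convergence, and no symmetrization is involved.
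\end{itemize}

\subsection{Literature review}

\paragraph{\underline{The local limit}}
The nonlocal equation with mobility $u(1-u)$ was derived from a lattice gas by Giacomin and Lebowitz \cite{GL}. For its theory on bounded domains at fixed $\eps$, see \cite{FGG}. For a constant mobility, the local limit was obtained on the torus in \cite{MRST,DRST} and with Neumann conditions in \cite{DST1,DST2}. Rates of convergence are proved in \cite{AH}, and singular kernels are treated in \cite{AT,BF}.

The closest results to ours are those of Elbar and Skrzeczkowski, who treat case (I) in \cite{ES1} and the Flory-Huggins potential in \cite{ES2}. Systems are considered in \cite{CES}. These three papers work on the torus, where $B_\eps$ commutes with derivatives. The entropy then controls $\cE_\eps(\nabla u_\eps)$, and compactness follows from \cite{BBM,Ponce}. We do not know of an earlier result for a degenerate mobility in the presence of a boundary.

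\paragraph{\underline{Integral inequalities}}
Estimates of lower derivatives by $\int u^n|\nabla\Delta u|^2$ go back to Bernis \cite{Bernis} in one dimension. They were extended to higher dimensions by Gr\"un \cite{Grun} and by Giacomelli, Gr\"un and Utley \cite{GGU}, for convex domains and functions satisfying the Neumann condition. Bounds on $\nabla\sqrt u$ by second derivatives of $u$ are due to Lions and Villani \cite{LV}. Theorem~\ref{thm:bernis} and Lemma~\ref{lem:LV} are nonlocal counterparts of these estimates, with lower exponents of integrability and different proofs.

\subsection{Open problem concerning mobilities of higher order}

On the torus, \cite{ES2} also covers mildly singular kernels and points out that the argument applies to the mobilities $u^k(1-u)^l$, $k,l\ge1$. We do not treat singular kernels, and we leave $k>1$ or $l>1$ open on bounded domains. In fact, linear degeneracy is the threshold for the estimate on which our proof is based.

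To see this, suppose that $m(s)=o(s)$ as $s\to0$, and let $u=A\eps^2(1+\cos(x_1/\eps))$. At distance more than $\eps$ from $\p\Omega$ we have $B_\eps[u]=cA\cos(x_1/\eps)$, where $c=\int\omega(y)(1-\cos y_1)\diff y>0$. Moreover $|\nabla B_\eps[u]|\le CA/\eps$ in $\Omega$, so
$$
\cE_\eps(u)\le CA^2\eps^2,\qquad\int_\Omega m(u)|\nabla B_\eps[u]|^2\le CA^3\sup_{0<s\le2A\eps^2}\frac{m(s)}s.
$$
If $A\to\infty$ slowly enough as $\eps\to0$, both quantities tend to zero while $\|B_\eps[u]\|_{L^1(\Omega)}\to\infty$. This rules out an estimate by the energy and its dissipation at a fixed time. It does not rule out the convergence of solutions.

\section{Existence of weak solutions to the nonlocal problem}\label{sec:ex}

We begin with two facts which are used throughout the paper. Set
$$
a_\eps(x)=\int_\Omega\omega_\eps(x-y)\diff y,\qquad G_\eps[u](x)=\int_\Omega\nabla\omega_\eps(x-y)(u(y)-u(x))\diff y.
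$$
By Appendix~\ref{app:P}, $0<a_0\le a_\eps\le1$ and $\|G_\eps[u]\|^2\le C\cE_\eps(u)$. We assume $2\gamma\eps_0^2\le a_0$. For $u\in H^1(\Omega)$ we have $B_\eps[u]\in H^1(\Omega)$ and $\eps^2\nabla B_\eps[u]=a_\eps\nabla u-G_\eps[u]$. Hence
\begin{equation}\label{eq:grad}
\eps^2\nabla\mu=(a_\eps+\eps^2F''(u))\nabla u-G_\eps[u]\quad\text{on }\{m(u)>0\}.
\end{equation}
Recall also that $\nabla u=0$ a.e. on $\{m(u)=0\}$. Next, $F(s)\ge-C(1+s^2)$, so \eqref{eq:ehrling} with a small fixed $r$ gives
\begin{equation}\label{eq:coercive}
E_\eps[u]\ge\tfrac14\cE_\eps(u)+\|u\|^2-C\big(1+\|u\|_{L^1(\Omega)}^2\big).
\end{equation}

\subsection{Approximating solutions}

Fix $\eps$. Let $m_n=\min\{m,n\}$ on $K$ and $m_n=0$ outside $K$. Choose continuous functions $0\le\chi_n\le\chi_{n+1}\le1$, compactly supported in the interior of $K$ and eventually equal to $1$ on each compact subset of it. Define $F_n\in C^2(\R)$ by
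$$
F_n''=\chi_n(F''+\gamma)-\gamma,\qquad F_n(\tfrac12)=F(\tfrac12),\qquad F_n'(\tfrac12)=F'(\tfrac12).
$$
Then $F_n\uparrow F$ on $K$. The corresponding energies $E_{\eps,n}$ satisfy \eqref{eq:coercive} uniformly in $n$.

\begin{lem}\label{lem:approx}
There is $u_n\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ with values in $K$ which satisfies \eqref{eq:cont} with
$$
J_n=m_n(u_n)\nabla\mu_n+\tfrac1n\nabla u_n,\qquad\mu_n=B_\eps[u_n]+F_n'(u_n).
$$
Moreover, with $C$ independent of $n$,
\begin{gather}
E_{\eps,n}[u_n(t)]+\int_0^t\int_\Omega m_n(u_n)|\nabla\mu_n|^2\le E_\eps[u^0]+\frac Cn,\label{eq:en}\\
\int_{\Omega_T}\nabla u_n\cdot\nabla\mu_n\le\Phi[u^0]+\frac Cn.\label{eq:ent}
\end{gather}
\end{lem}

\begin{proof}
Given $v\in L^2(\Omega_T)$, consider the linear equation
$$
\p_tu=\DIV\Big(\big(m_n(v)(\eps^{-2}a_\eps+F_n''(v))+\tfrac1n\big)\nabla u-\eps^{-2}m_n(v)G_\eps[u]\Big)
$$
with zero flux at the boundary and datum $u^0$. The leading coefficient is bounded and at least $1/n$, and $G_\eps$ is bounded on $L^2(\Omega)$. By Lions' theorem there is a unique solution, bounded in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$ independently of $v$. The coefficients are bounded continuous functions of $v$. So the map $v\mapsto u$ is continuous on $L^2(\Omega_T)$, and its range is relatively compact by the Aubin-Lions lemma. Schauder's theorem gives a fixed point $u_n$. Testing with the difference between $u_n$ and its projection on $K$ shows that $u_n\in K$. In particular $\|u_n(t)\|_{L^1(\Omega)}$ is constant.

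Testing with $\mu_n$ gives
$$
\frac{\diff}{\diff t}E_{\eps,n}[u_n]+\int_\Omega m_n(u_n)|\nabla\mu_n|^2=-\frac1n\int_\Omega\nabla u_n\cdot\nabla\mu_n.
$$
As in \eqref{eq:grad},
\begin{equation}\label{eq:lower}
\int_\Omega\nabla u_n\cdot\nabla\mu_n\ge c\|\nabla u_n\|^2-C\cE_\eps(u_n).
\end{equation}
Now \eqref{eq:coercive} and Gronwall's lemma give \eqref{eq:en}. For \eqref{eq:ent}, test with $\phi_{n,\delta}'(u_n)$, where $\phi_{n,\delta}''=1/(m_n+\delta)$ and $\phi_{n,\delta}(\frac12)=\phi_{n,\delta}'(\frac12)=0$. Use $0\le\phi_{n,\delta}(s)\le\phi(s)+(s-\frac12)^2/n$ and let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}

By \eqref{eq:coercive}--\eqref{eq:lower}, $\{u_n\}$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, the fields $j_n=\sqrt{m_n(u_n)}\nabla\mu_n$ are bounded in $L^2(\Omega_T)$, and $\{J_n\}$ is bounded in $L^2(0,T;L^{4/3})$. By the Aubin-Lions lemma, along a subsequence, $u_n\to u$ in $L^2(\Omega_T)$ and a.e., while $\nabla u_n\weak\nabla u$ and $j_n\weak j$ in $L^2(\Omega_T)$. Hence $G_\eps[u_n]\to G_\eps[u]$ in $L^2(\Omega_T)$ and $J_n\weak\sqrt{m(u)}\,j$ in $L^1(\Omega_T)$.

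Let $0\le\psi\le1$ be continuous and compactly supported in the interior of $K$. By \eqref{eq:grad}, $\psi(u_n)j_n\weak\psi(u)\sqrt{m(u)}\nabla\mu$. Thus $j=\sqrt{m(u)}\nabla\mu$ on $\{m(u)>0\}$, and \eqref{eq:cont} follows. The inequality \eqref{eq:energy} follows from \eqref{eq:en} by lower semicontinuity, using $F_n\ge F_i$ for $n\ge i$ and then $F_i\uparrow F$. Finally,
$$
\liminf_{n\to\infty}\int_{\Omega_T}(a_\eps+\eps^2F_n''(u_n))|\nabla u_n|^2\ge\int_{\Omega_T}\psi(u)(a_\eps+\eps^2F''(u))|\nabla u|^2.
$$
Letting $\psi\uparrow1$, we obtain \eqref{eq:entropy} from \eqref{eq:ent} and \eqref{eq:grad}.\qed

\section{The nonlocal Bernis inequality}\label{sec:bernis}

In the proofs of this section we dilate $\Omega$ by the factor $1/\eps$. The range of the interaction is then $1$, and we write $B$, $\cE$, $G$ without an index.

We use the patches $P(z,r)$ and their cells, constructed in Appendix~\ref{app:P}. Let $z$ run over a maximal $1$-separated subset of the dilated domain, and put $P_z=P(z,4)$ and $P_z'=P(z,4L+1)$. There are at most $C\eps^{-d}$ points $z$, the sets $V(z,1)$ cover the domain, and the sets $P'_z$ have bounded overlap. Each of these patches consists of a bounded number of cells, of diameter at most $\frac12$ and volume comparable to $1$. A \emph{chain} is a union of cells of one patch which is connected by adjacency. The usual Poincar\'e inequality on pairs of adjacent cells gives, for every chain $\cC$,
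\begin{equation}\label{eq:poinc}
\int_\cC\int_\cC|h(x)-h(y)|^2\diff x\diff y\le C\int_\cC|\nabla h|^2.
\end{equation}
For $u\ge0$ we set $w(x)=\int_\Omega\omega(x-y)u(y)\diff y$. There is $c_0\in(0,1]$ such that $w\ge c_0(u)_Q$ on every cell $Q$ and on the cells adjacent to it.

\subsection{Local estimates}

\begin{lem}[Propagation of positivity]\label{lem:chain}
There is $\tau\in(0,1)$ with the following property. Let $u\ge0$, let $\cP$ be a chain in $P_z$ or $P'_z$, let $Q_0$ be a cell of $\cP$, and let $0<\ell\le(u)_{Q_0}$. Then there are $\lambda\in[\tau\ell,\ell/2]$ and a chain $\cC$ with $Q_0\subset\cC\subset\cP$ such that $w\ge5\lambda$ on $\cC$ and one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\cC=\cP$, and $u\ge\lambda$ on at least half of every cell of $\cP$;
\item $u<\lambda$ on at least half of some cell of $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
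Order the cells $Q_0,\dots,Q_n$ of $\cP$ so that each $Q_j$, $j\ge1$, is adjacent to an earlier one. Put $\lambda_j=(c_0/10)^{j+1}\ell$. Let $j$ be the first index such that $u<\lambda_j$ on at least half of $Q_j$, and let $j=n$ if there is none. Take $\lambda=\lambda_j$ and $\cC=Q_0\cup\dots\cup Q_j$. If $j=0$, then $w\ge c_0\ell\ge5\lambda$ on $\cC$. Otherwise $(u)_{Q_i}\ge\lambda_{j-1}/2$ for $i<j$, so $w\ge c_0\lambda_{j-1}/2=5\lambda$ on $\cC$. Since $n$ is bounded, $\lambda\ge\tau\ell$.
\end{proof}

For the next two lemmas we fix $z$ and write $P=P_z$, $P'=P'_z$. Let $0\le u\in L^2(\Omega)$ and $b=au-w$, where $a$ is any measurable function with $a_0/2\le a\le1$. Let $\nu\in H^1(P)$ satisfy, for a fixed $\kappa\in(0,1]$,
\begin{equation}\label{eq:H}
\nu\ge\min\{b,\kappa b\}\ \text{ on }P,\qquad\nu\le2u-w\ \text{ on }P\cap\{u\le1\}.
\end{equation}
The basic example is $\nu=b=B[u]$. We write $b_\pm=\max\{\pm b,0\}$, $\hat s=\min\{s,1\}$, $q(s)=s\hat s$, and
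\begin{gather*}
U=(u)_P,\qquad\zeta=b_+^2+b_-\min\{b_-,\hat u\},\qquad\cD_z=\int_P\hat u\,|\nabla\nu|^2,\\
I_z=\int_P\int_P\Big(\big|\sqrt{u(x)}-\sqrt{u(y)}\big|^2+|u(x)-u(y)|^2\Big)\diff x\diff y,\\
R_z=\cD_z^{2/3}+\cD_z+(\cD_zI_z)^{1/2}.
\end{gather*}
We assume $U>0$ and $\cD_z<\infty$, since otherwise both lemmas are trivial. We record three consequences of \eqref{eq:H}. First,
\begin{equation}\label{eq:up}
u\le C(w+b_+)\le C(w+\nu_+)\ \text{ on }P,\qquad w\le CU\ \text{ on }V(z,3).
\end{equation}
Second, $\hat u\ge\min\{(w+\nu)/2,1\}$ on $P$. If $\cC\subset P$ and $\lambda$ are given by Lemma~\ref{lem:chain}, then $h=\max\{\nu,-3\lambda\}$ therefore satisfies
\begin{equation}\label{eq:h}
\int_\cC|\nabla h|^2\le\frac{\cD_z}{\hat\lambda},\qquad h=-3\lambda\ \text{ on }\cC\cap\{u<\hat\lambda\}.
\end{equation}
Also $b\le-4\lambda$ wherever $u<\lambda$ and $w\ge5\lambda$. Third, $\hat u\ge t/2$ on $\{\nu>t\}$ for $0<t\le1$. By \eqref{eq:poinc},
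\begin{equation}\label{eq:plus}
\int_P(\nu-t)_+^2\le\frac{C\,\cD_z}t\qquad\text{if }0<t\le1\text{ and }|P\cap\{\nu\le t\}|\ge c.
\end{equation}

The first lemma controls $b_-$ on the set where $u$ is small, which $\zeta$ does not see.

\begin{lem}\label{lem:lower}
For all sufficiently large $\Lambda$,
$$
\int_{V(z,1)}q(b_-)\le\frac C\Lambda\int_{P'}q(b_-)+C_\Lambda\Big(\int_P\zeta+\cD_z^{2/3}\Big).
$$
\end{lem}

\begin{proof}
On $V(z,1)$ we have $b_-\le w\le CU$, so the left-hand side is at most $Cq(U)$. Let $U'=(u)_{P'}$ and $Y=\int_P\zeta+\cD_z^{2/3}$.

\step{Step 1: The case $U'>\Lambda U$.}
Apply Lemma~\ref{lem:chain} in $P'$, with $\ell=U'$ and a cell of largest mean. Some cell of $P'$ lies in $P$, so (i) would give $U\ge cU'$. This is impossible for large $\Lambda$. Hence (ii) holds, and $b\le-4\tau U'$ on half of a cell. As $q(s)/s$ is nondecreasing,
$$
q(U)\le\frac{q(U')}\Lambda\le\frac C\Lambda\int_{P'}q(b_-).
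$$

\step{Step 2: The case $U'\le\Lambda U$.}
Now $w\le C\Lambda U$ on $P$. Apply Lemma~\ref{lem:chain} in $P$, with $\ell=U$ and a cell $Q_0$ of largest mean. Split $\cC$ into the disjoint sets
$$
S_1=\cC\cap\{u<\hat\lambda\},\qquad S_2=\cC\cap\{b\ge-2\lambda\},\qquad S_3=\cC\setminus(S_1\cup S_2).
$$
We have $h=-3\lambda$ on $S_1$ and $h\ge-2\lambda$ on $S_2$. So \eqref{eq:poinc} and \eqref{eq:h} give $\lambda^2\hat\lambda\,|S_1||S_2|\le C\cD_z$. On $S_3$ we have $\zeta\ge q(\lambda)$. Since $q(\lambda)\le(\lambda^2\hat\lambda)^{2/3}$, $|S_1||S_2|\le C$ and $\lambda\ge\tau U$, we obtain
\begin{equation}\label{eq:S}
q(U)\big(|S_1||S_2|+|S_3|\big)\le CY.
\end{equation}

Suppose that (i) holds. Then $\cC=P$ and $|S_2|+|S_3|\ge|P|/2$, so \eqref{eq:S} gives $q(U)|S_1|\le CY$. This bounds the integral over $V(z,1)\cap S_1$. On $V(z,1)\setminus S_1$ we have $\hat u\ge\hat\lambda\ge c\min\{b_-,1\}$, and hence $q(b_-)\le C\zeta$.

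Suppose that (ii) holds. Then $|S_1|+|S_3|\ge c$, so \eqref{eq:S} gives $q(U)(|S_2|+|S_3|)\le CY$. By \eqref{eq:up},
$$
U|Q_0|\le\int_{Q_0}u\le\lambda|Q_0|+C\Lambda U(|S_2|+|S_3|)+C\int_Pb_+.
$$
Use $\lambda\le U/2$ and multiply by $\hat U$. This gives $q(U)\le C\Lambda Y+C\hat U\,Y^{1/2}$. Since $\hat U^2\le q(U)$, we conclude that $q(U)\le C\Lambda Y$.
\end{proof}

For a function $\Theta$ on $P$ we define
$$
e_z(\Theta)=\int_{V(z,2)}\int_{V(z,2)}\omega(x-y)\,(u(y)-u(x))_+\,(\Theta(y)-\Theta(x))_+\diff x\diff y.
$$
If $\Theta\in L^2(\Omega)$, then by symmetry
\begin{equation}\label{eq:sum}
\cE(u,\Theta)\le\sum_ze_z(\Theta).
\end{equation}

\begin{lem}\label{lem:upper}
There is $c_1\in(0,1)$ such that, for all sufficiently small $\eta>0$ and $\sigma=c_1\eta$, the function $\Theta=\max\{\nu,-\sigma\hat u\}$ satisfies
$$
e_z(\Theta)\le C\eta\sigma\int_Pq(b_-)+C_\eta R_z.
$$
The constant $C$ does not depend on $\eta$.
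\end{lem}

\begin{proof}
Let $Q$ be a cell of $P$ which meets $V(z,2)$, so that $Q\subset V(z,3)$. It suffices to estimate the integral $e_Q$ of the same integrand over $y\in Q$ and $x\in P$. Note that, by Markov's inequality and \eqref{eq:H},
\begin{equation}\label{eq:markov}
\nu\le4U\ \text{ on at least half of }P\qquad\text{if }U\le\tfrac14.
\end{equation}

\step{Step 1: Large dissipation.}
Suppose that $U\le\frac14$ and $U^3\le\cD_z$. By \eqref{eq:markov} we may use \eqref{eq:plus} with $t=\min\{1,4\cD_z^{1/3}\}$, and so $\int_P\nu_+^2\le CR_z$. Since $\Theta(y)-\Theta(x)\le\nu_+(y)+u(x)$, \eqref{eq:up} gives
$$
e_Q\le\int_Qu\,(\nu_++w)\le C\int_Q(U+\nu_+)^2\le CR_z.
$$
From now on we exclude this case. Then $\cD_z/\hat U\le CR_z$.

\step{Step 2: The oscillation of $u$.}
Let $W=\int_Q\int_P(u(y)-u(x))_+^2\diff x\diff y$. We claim that $W\le C(\hat UI_z+\cD_z/\hat U)$. This is clear if $U>\frac14$. If $U\le\frac14$, then \eqref{eq:up} gives $u\le CU+C(\nu-4U)_+$ on $Q$. Hence
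$$
(u(y)-u(x))_+\le C\sqrt U\,\big|\sqrt{u(y)}-\sqrt{u(x)}\big|+C(\nu(y)-4U)_+,
$$
and the claim follows from \eqref{eq:plus} and \eqref{eq:markov}. Consequently
\begin{equation}\label{eq:W}
(W\cD_z/\hat U)^{1/2}\le CR_z.
\end{equation}

\step{Step 3: The case $(u)_Q\ge\eta\hat U$.}
Apply Lemma~\ref{lem:chain} in $P$ with $Q_0=Q$ and $\ell=\eta\hat U$, so that $\tau\eta\hat U\le\lambda\le1$. Then
\begin{equation}\label{eq:oneside}
\int_Q\int_P(h(y)-h(x))_+^2\diff x\diff y\le\frac{C\,\cD_z}\lambda.
\end{equation}
In case (i) this follows from \eqref{eq:poinc} and \eqref{eq:h}. In case (ii), $h$ equals its lower bound $-3\lambda$ on half of a cell of $\cC$. Thus $\int_Q(h+3\lambda)^2\le C\cD_z/\lambda$, and \eqref{eq:oneside} follows from $h(y)-h(x)\le h(y)+3\lambda$.

We claim that for $y\in Q$ and $u(x)<u(y)$,
\begin{equation}\label{eq:point}
\Theta(y)-\Theta(x)\le C(h(y)-h(x))_+.
\end{equation}
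Put $s=\sigma\hat u(y)$. Then $\Theta(y)=\max\{\nu(y),-s\}$ and $\Theta(x)\ge\max\{\nu(x),-s\}$. If $s\le3\lambda$, then $\max\{\nu,-s\}=\max\{h,-s\}$, and \eqref{eq:point} follows. If $s>3\lambda$, then $\hat u(y)>3\tau\hat U/c_1$. For small $c_1$ this forces $U<1$ and, by \eqref{eq:up}, $\nu(y)\ge c\,u(y)\ge cs$. In particular $\Theta(y)=h(y)=\nu(y)$. If $\nu(x)\ge-3\lambda$, then $\Theta(x)\ge h(x)$. Otherwise
$$
\Theta(y)-\Theta(x)\le\nu(y)+s\le C\nu(y)\le C(h(y)-h(x)).
$$
This proves \eqref{eq:point}. By the Cauchy-Schwarz inequality, \eqref{eq:oneside} and \eqref{eq:W}, we get $e_Q\le C(W\cD_z/\lambda)^{1/2}\le C_\eta R_z$.

\step{Step 4: The case $(u)_Q<\eta\hat U$.}
Apply Lemma~\ref{lem:chain} in $P$, with $\ell=\hat U$ and a cell of largest mean. For $\eta<\tau/2$ the alternative (i) is impossible. So on half of a cell we have $\nu<0$ and $b\le-4\tau\hat U$. It follows that $\hat U^2\le C\int_Pq(b_-)$. By \eqref{eq:plus}, the function $f=(\nu-\sigma\hat U)_+$ satisfies $\int_Pf^2\le C\cD_z/(\sigma\hat U)$. Now
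$$
\Theta(y)-\Theta(x)\le f(y)+\sigma\hat U+\sigma\hat u(x),\qquad\int_P\omega(x-y)\hat u(x)\diff x\le C\hat U\quad\text{for }y\in Q.
$$
Using \eqref{eq:W} once more,
$$
e_Q\le CW^{1/2}\|f\|_{L^2(P)}+C\sigma\hat U\int_Qu\le C_\eta R_z+C\eta\sigma\hat U^2.
$$
This completes the proof.
\end{proof}

\subsection{The mobility $u$}

In case (I) we put $\beta(s)=F'(s)-F'(0)+\gamma s$. This function is nondecreasing and $\beta(0)=0$. The next proposition is stated in the original variables. It contains Theorem~\ref{thm:bernis} for $m(s)=s$.

\begin{prop}\label{prop:I}
Assume (I). Let $u\ge0$ with $u,F'(u)\in H^1(\Omega)$, and put $\cD=\int_\Omega u\,|\nabla(B_\eps[u]+F'(u))|^2$. Then
$$
\|B_\eps[u]\|^2+\cE_\eps(u,\beta(u))\le C\big(\cD^{2/3}+\eps^2\cD+\cD^{1/2}\cE_\eps(u)^{1/2}+\|u\|^2\big).
$$
If $F=0$, then $\|B_\eps[u]\|^2\le C\cD^{2/3}$.
\end{prop}

\begin{proof}
We may assume $\cD<\infty$. If $F=0$ we take $\gamma=0$ and $\beta=0$, and treat this together with the case $k=2$.

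\step{Step 1: Normalization.}
If $k>2$, choose $M=c\,\eps^{-2/(k-2)}\ge1$ so that $\beta'\le\eps^{-2}$ on $[0,M]$ and $\beta'\ge c\,\eps^{-2}$ on $[M,\infty)$. If $k=2$, then $\beta'\le\eps^{-2}$ everywhere, and we let $M\ge1$ be arbitrary. In Steps 1--3 we replace $u(x)$ by $u(\eps x)/M$, $\beta(s)$ by $\eps^2\beta(Ms)/M$, and $\gamma$ by $\eps^2\gamma$. Set
$$
b=B[u]-\gamma u,\qquad\nu=b+\beta(u).
$$
Up to an additive constant, $\nu$ is the chemical potential multiplied by $\eps^2/M$. Since $0\le\beta(s)\le s$ on $[0,1]$, the condition \eqref{eq:H} holds with $\kappa=1$.

\step{Step 2: Summation of the local estimates.}
Let $X=\int(b_+^2+q(b_-))$, which is finite, and let $R=\sum_zR_z$. We sum Lemma~\ref{lem:lower} over $z$ and fix $\Lambda$ large. This gives
\begin{equation}\label{eq:X}
X\le C\int\zeta+CR.
\end{equation}
Let $\Theta=\max\{\nu,-\sigma\hat u\}$. The function $\Theta-\beta(u)=\max\{b,-\sigma\hat u-\beta(u)\}$ is at most $\max\{b,-\sigma\hat u\}$, with equality where $b\ge0$. Therefore
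$$
b\,(\Theta-\beta(u))\ge b\max\{b,-\sigma\hat u\}\ge\sigma\zeta.
$$
We integrate this inequality. Since $\beta(u)-\Theta\le-b$ and $-\int ub\le\gamma\int u^2$, we find
$$
\sigma\int\zeta+\cE(u,\beta(u))\le\cE(u,\Theta)+\gamma\int u\,(\beta(u)-\Theta)\le\cE(u,\Theta)+\gamma^2\int u^2.
$$
By \eqref{eq:sum} and Lemma~\ref{lem:upper}, $\cE(u,\Theta)\le C\eta\sigma X+C_\eta R$. We combine this with \eqref{eq:X} and fix $\eta$ small, which gives
\begin{equation}\label{eq:X2}
X+\cE(u,\beta(u))\le CR+C\gamma^2\int u^2.
\end{equation}

\step{Step 3: Large values of $b_-$ for $k>2$.}
Where $b_-\le2$ we have $b_-^2\le2q(b_-)$. Since $|B[\hat u]|\le1$, we have $b_-\le2|B[(u-1)_+]|+2\gamma u$ where $b_->2$. As $\beta'\ge c$ on $[1,\infty)$,
$$
\int|B[(u-1)_+]|^2\le2\,\cE((u-1)_+)\le C\cE(u,\beta(u)).
$$
So \eqref{eq:X2} remains true with $\int b^2$ in place of $X$.

\step{Step 4: Return to the original variables.}
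By the bounded overlap of the patches and \eqref{eq:NP},
$$
\sum_z\cD_z\le C\eps^{6-d}M^{-3}\cD,\qquad\sum_zI_z\le C\eps^{2-d}\big(M^{-1}\cE_\eps(\sqrt u)+M^{-2}\cE_\eps(u)\big).
$$
There are at most $C\eps^{-d}$ points $z$, so H\"older's inequality gives
\begin{equation}\label{eq:R}
M^2\eps^{d-4}R\le C\Big(\cD^{2/3}+\frac{\eps^2\cD}M+\cD^{1/2}\Big(\cE_\eps(\sqrt u)+\frac{\cE_\eps(u)}M\Big)^{1/2}\Big).
\end{equation}
The same factor $M^2\eps^{d-4}$ turns $\int b^2$, $\cE(u,\beta(u))$ and $\gamma^2\int u^2$ into $\|B_\eps[u]-\gamma u\|^2$, $\cE_\eps(u,\beta(u))$ and $\gamma^2\|u\|^2$. For $k=2$ we let $M\to\infty$, and then $M^2\eps^{d-4}X\uparrow\|B_\eps[u]-\gamma u\|^2$. Finally, Lemma~\ref{lem:LV} and Young's inequality give
$$
C\cD^{1/2}\cE_\eps(\sqrt u)^{1/2}\le\tfrac12\|B_\eps[u]\|^2+C'\cD^{2/3}.
$$
Both assertions follow.
\end{proof}

\subsection{The mobility $u(1-u)$}

Let $u\in H^1(\Omega)$ with $0\le u\le1$. In the dilated variables put $b=B[u]$ and $\bar w(x)=\int_\Omega\omega(x-y)(1-u(y))\diff y$. Then $|b|\le1$ and
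\begin{equation}\label{eq:two}
u\ge w+b,\qquad1-u\ge\bar w-b.
\end{equation}
Let $\cD_z^*=\int_{P_z}u(1-u)|\nabla b|^2$, $\tau_1=\tau/4$ and $\kappa=c_0\tau_1/2$. We first show that a patch with small dissipation is far from one of the two pure phases.

\begin{lem}\label{lem:phases}
There is $c_2>0$ such that if $\cD_z^*\le c_2$, then either $(1-u)_Q\ge\tau_1$ for all cells $Q$ of $P_z$, or $(u)_Q\ge\tau_1$ for all of them.
\end{lem}

\begin{proof}
Suppose that neither alternative holds. Let $\cP$ be a shortest path of adjacent cells from a cell with $(u)_Q<\tau_1$ to a cell with $(1-u)_Q<\tau_1$. By minimality, each cell of $\cP$ is equal or adjacent to a cell with $(u)_Q\ge\tau_1$, and likewise for $1-u$. Thus $w,\bar w\ge2\kappa$ on $\cP$. By \eqref{eq:two}, the truncation $g$ of $b$ to $[-\kappa,\kappa]$ satisfies $\int_\cP|\nabla g|^2\le\cD_z^*/\kappa^2$.

Apply Lemma~\ref{lem:chain} in $\cP$, with $\ell=\frac12$ and $Q_0$ the last cell. The first cell excludes (i). So $b\le-2\tau$, and hence $g=-\kappa$, on half of a cell. The same argument for $1-u$ gives $g=\kappa$ on half of a cell. By \eqref{eq:poinc}, $\cD_z^*\ge c\kappa^4$, which is impossible for small $c_2$.
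\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bernis} for $m(s)=s(1-s)$]
Let $\eta\le\kappa$ be small and $\sigma=c_1\eta$. Define
\begin{gather*}
\Theta^*=\min\{\max\{b,-\sigma u\},\sigma(1-u)\},\qquad\zeta^*=b_-\min\{b_-,u\}+b_+\min\{b_+,1-u\},\\
R_z^*=(\cD_z^*)^{2/3}+(\cD_z^*I_z^*)^{1/2},
\end{gather*}
where $I_z^*$ is the sum of the quantities $I_z$ for $u$ and for $1-u$. We claim that
\begin{align}
\int_{V(z,1)}b^2&\le\frac C\Lambda\int_{P_z'}b^2+C_\Lambda\Big(\int_{P_z}\zeta^*+R_z^*\Big),\label{eq:c1}\\
e_z(\Theta^*)&\le C\eta\sigma\int_{P_z}b^2+C_\eta R_z^*.\label{eq:c2}
\end{align}
The left-hand sides are bounded, so both claims are trivial if $\cD_z^*>c_2$. Both are invariant under $u\mapsto1-u$. We may therefore assume that $\cD_z^*\le c_2$ and that the first alternative of Lemma~\ref{lem:phases} holds. Then $\bar w\ge2\kappa$ on $P_z$, and the set $S=P_z\cap\{1-u\ge\kappa\}$ has measure at least $c$.

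The function $\nu=\min\{b,\kappa\}$ satisfies \eqref{eq:H}. By \eqref{eq:two} we have $b\ge\kappa$ on $P_z\setminus S$. Hence $\cD_z\le\cD_z^*/\kappa$ and $R_z\le CR_z^*$. Moreover $\Theta^*=\min\{\Theta,\sigma(1-u)\}$, where $\Theta=\max\{\nu,-\sigma u\}$. Since $\sigma(1-u)$ decreases with $u$, we get $e_z(\Theta^*)\le e_z(\Theta)$. So \eqref{eq:c2} follows from Lemma~\ref{lem:upper}.

By Lemma~\ref{lem:lower}, \eqref{eq:c1} reduces to the bound $\int_{P_z}b_+^2\le C\int_{P_z}\zeta^*+C\cD_z$. If $b\ge\kappa/2$ on half of $S$, then $\int_{P_z}\zeta^*\ge c$ and the bound holds. Otherwise \eqref{eq:plus} with $t=\kappa/2$ gives $|P_z\setminus S|\le C\cD_z$, while $b_+^2\le\zeta^*/\kappa$ on $S$. This proves \eqref{eq:c1}.

We have $\sigma\int\zeta^*\le\int b\,\Theta^*\le\sum_ze_z(\Theta^*)$. Summing \eqref{eq:c1} and \eqref{eq:c2}, and fixing first $\Lambda$ and then $\eta$, we obtain $\int b^2\le C\sum_zR_z^*$. We return to the original variables as in \eqref{eq:R}, with $M=1$. Here $\cE_\eps(u)\le4\cE_\eps(\sqrt u)$. With $\cD=\int_\Omega m(u)|\nabla B_\eps[u]|^2$ this gives
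$$
\|B_\eps[u]\|^2\le C\cD^{2/3}+C\cD^{1/2}\big(\cE_\eps(\sqrt u)+\cE_\eps(\sqrt{1-u})\big)^{1/2}.
$$
We conclude by applying Lemma~\ref{lem:LV} to $u$ and to $1-u$.
\end{proof}

\begin{prop}\label{prop:II}
Assume (II). Let $u\in H^1(\Omega)$ with $0\le u\le1$, and define $\nabla\mu$ as in Definition~\ref{def:NL}. Then
$$
\|B_\eps[u]\|^3\le C+C\int_\Omega m(u)|\nabla\mu|^2.
$$
\end{prop}

\begin{proof}
We first prove that
\begin{equation}\label{eq:Gm}
\int_\Omega\frac{|G_\eps[u]|^2}{m(u)+\eps^2}\le C\big(\|B_\eps[u]\|+\|B_\eps[u]\|^2\big).
\end{equation}
In the dilated variables, let $x\in V(z,1)$, $P=P_z$ and $U=(u)_P$. Then $|G[u](x)|\le C\int_P|u(y)-u(x)|\diff y$. If $u(x)\ge\tau U$, the Cauchy-Schwarz inequality gives
$$
|G[u](x)|^2\le Cu(x)\int_P\big|\sqrt{u(y)}-\sqrt{u(x)}\big|^2\diff y.
$$
If $u(x)<\tau U$, then $|G[u](x)|\le CU$, and we apply Lemma~\ref{lem:chain} in $P$ with $\ell=U$. In case (i), $b(x)\le-4\tau U$. In case (ii), $U\le C\int_P|b|$. Thus $|G[u](x)|^2\le Cb(x)^2+C\int_Pb^2$.

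The dilation multiplies $G_\eps[u]$ by $\eps$ and $B_\eps[u]$ by $\eps^2$. Summing over $z$ and using \eqref{eq:NP}, we obtain
$$
\int_\Omega\frac{|G_\eps[u]|^2}{u+\eps^2}\le C\cE_\eps(\sqrt u)+C\|B_\eps[u]\|^2.
$$
The same holds for $1-u$, and \eqref{eq:Gm} follows from Lemma~\ref{lem:LV}.

We have $a_\eps+\eps^2F''\ge c(1+\eps^2|F''|)$ and $|F''|\le C/m$. So \eqref{eq:grad} gives
$$
|F''(u)\nabla u|\le C|\nabla\mu|+\frac{C|G_\eps[u]|}{m(u)+\eps^2}\quad\text{on }\{m(u)>0\}.
$$
By Theorem~\ref{thm:bernis} and \eqref{eq:Gm},
$$
\|B_\eps[u]\|^3\le C\int_\Omega m(u)|\nabla B_\eps[u]|^2\le C\int_\Omega m(u)|\nabla\mu|^2+C\big(\|B_\eps[u]\|+\|B_\eps[u]\|^2\big).
$$
Young's inequality completes the proof.
\end{proof}

\section{Limit $\eps\to0$}

Let $u_\eps$ be as in Theorem~\ref{thm:main}, and put $j_\eps=\sqrt{m(u_\eps)}\nabla\mu_\eps$. Constants may now depend on $u^0$ and $T$.

\subsection{Uniform estimates in $\eps$}

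\begin{lem}[Uniform estimates]\label{lem:unif}
The following families are bounded:
\begin{enumerate}[label=(\Alph*)]
\item $\{\cE_\eps(u_\eps)\}$ and $\{\|u_\eps\|\}$ in $L^\infty(0,T)$,
\item $\{j_\eps\}$ in $L^2(\Omega_T)$ and $\{\p_tu_\eps\}$ in $L^2(0,T;W^{1,4}(\Omega)')$,
\item $\{\nabla u_\eps\}$ in $L^2(\Omega_T)$,
\item $\{B_\eps[u_\eps]\}$ in $L^3(0,T;L^2(\Omega))$,
\item in case (I), $\{u_\eps\}$ in $L^\infty(0,T;L^k(\Omega))$ and $\{\cE_\eps(u_\eps,\beta(u_\eps))\}$ in $L^1(0,T)$.
\end{enumerate}
\end{lem}

\begin{proof}
The mass is conserved by \eqref{eq:cont}, and $E_\eps[u^0]\to E[u^0]$ by \eqref{eq:BBM}. So \eqref{eq:energy} and \eqref{eq:coercive} give (A), (B) and the first bound in (E). By \eqref{eq:entropy} and \eqref{eq:grad},
\begin{equation}\label{eq:ent2}
\int_{\Omega_T}(a_\eps-\gamma\eps^2)|\nabla u_\eps|^2\le\eps^2\Phi[u^0]+\int_{\Omega_T}G_\eps[u_\eps]\cdot\nabla u_\eps.
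\end{equation}
Since $\|G_\eps[u_\eps]\|^2\le C\cE_\eps(u_\eps)$, this gives (C). In case (II), (D) follows from Proposition~\ref{prop:II}.

In case (I), fix $t$ such that $u_\eps(t)\in H^1(\Omega)$ and $\cD=\|j_\eps(t)\|^2<\infty$. Then $F''(u_\eps)\nabla u_\eps\in L^2(\Omega)$, because $F''$ is bounded on $[0,1]$ and $\nabla\mu_\eps\in L^2(\{u_\eps>1\})$. By truncation and the Poincar\'e inequality, $F'(u_\eps)\in H^1(\Omega)$. Proposition~\ref{prop:I} and (A) give
$$
\|B_\eps[u_\eps]\|^2+\cE_\eps(u_\eps,\beta(u_\eps))\le C(1+\cD^{2/3}+\eps^2\cD),
$$
which proves (E). If $\cD\le\eps^{-6}$, then $\eps^2\cD\le\cD^{2/3}$. If $\cD>\eps^{-6}$, then $\|B_\eps[u_\eps]\|^2\le2\eps^{-2}\cE_\eps(u_\eps)\le C\cD^{1/3}$. In both cases $\|B_\eps[u_\eps]\|^3\le C(1+\cD)$, and (D) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the nonlocal gradient of \cite{ES1}, restricted to $\Omega$. For $x\in\Omega$ and $|y|<1$, set
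$$
S_\eps[f](x,y)=\sqrt{\frac{\omega(y)}2}\,\frac{f(x+\eps y)-f(x)}\eps\,\mathbf 1_\Omega(x+\eps y),\qquad S_0[f](x,y)=\sqrt{\frac{\omega(y)}2}\,y\cdot\nabla f(x).
$$
In $L^2$ with respect to $(x,y)$ we have $\langle S_\eps[f],S_\eps[g]\rangle=\cE_\eps(f,g)$ and $\langle S_0[f],S_0[g]\rangle=D\int_\Omega\nabla f\cdot\nabla g$. Below, convergence of $S_\eps$ is meant in $L^2$ with respect to $(t,x,y)$. If $\varphi\in C^\infty(\overline{\Omega_T})$, then $S_\eps[\varphi]\to S_0[\varphi]$ and $G_\eps[\varphi]\to\nabla\varphi$ strongly, by dominated convergence.

\step{Step 1: Compactness.}
By Lemma~\ref{lem:unif} and the Aubin-Lions lemma, along a subsequence, $u_\eps\to u$ in $L^2(\Omega_T)$ and a.e. Moreover $\nabla u_\eps\weak\nabla u$ and $j_\eps\weak j$ in $L^2(\Omega_T)$, and $B_\eps[u_\eps]\weak b$ in $L^3(0,T;L^2(\Omega))$. The fluxes $J_\eps=\sqrt{m(u_\eps)}\,j_\eps$ converge weakly in $L^1(\Omega_T)$ to $J=\sqrt{m(u)}\,j$. So $(u,J)$ satisfies \eqref{eq:cont}.

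If $\Gamma$ is Lipschitz on $K$, then $S_\eps[\Gamma(u_\eps)]$ is bounded by (A). Testing with smooth compactly supported functions, we find
\begin{equation}\label{eq:Sweak}
S_\eps[\Gamma(u_\eps)]\weak S_0[\Gamma(u)].
\end{equation}

\step{Step 2: The Neumann condition.}
For $\varphi\in C^\infty(\overline{\Omega_T})$, \eqref{eq:Sweak} gives
$$
\int_{\Omega_T}b\,\varphi=\lim_{\eps\to0}\int_0^T\langle S_\eps[u_\eps],S_\eps[\varphi]\rangle\diff t=D\int_{\Omega_T}\nabla u\cdot\nabla\varphi.
$$
By density this holds for all $\varphi\in L^2(0,T;H^1(\Omega))$. Hence $b=-D\Delta u$ and \eqref{eq:neumann} holds. The choice $\varphi=u$ gives
$$
\int_0^T\cE_\eps(u_\eps)\diff t=\int_{\Omega_T}B_\eps[u_\eps]\,u_\eps\to\int_{\Omega_T}b\,u=D\int_{\Omega_T}|\nabla u|^2.
$$
Therefore $S_\eps[u_\eps]\to S_0[u]$ strongly.

\step{Step 3: Strong convergence of the gradients.}
For smooth $\varphi$ we have $\|G_\eps[u_\eps-\varphi]\|^2\le C\cE_\eps(u_\eps-\varphi)$. By Step 2,
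$$
\limsup_{\eps\to0}\|G_\eps[u_\eps]-\nabla u\|_{L^2(\Omega_T)}\le C\|\nabla(u-\varphi)\|_{L^2(\Omega_T)}.
$$
So $G_\eps[u_\eps]\to\nabla u$ in $L^2(\Omega_T)$. Now \eqref{eq:ent2} gives $\limsup\int_{\Omega_T}a_\eps|\nabla u_\eps|^2\le\int_{\Omega_T}|\nabla u|^2$. Since $a_\eps\to1$ pointwise and $a_\eps\le1$, expanding the square shows that $\int_{\Omega_T}a_\eps|\nabla u_\eps-\nabla u|^2\to0$. As $a_\eps\ge a_0$, we obtain $u_\eps\to u$ in $L^2(0,T;H^1(\Omega))$.

\step{Step 4: Identification of the flux.}
We first check that $m(u)F''(u)\nabla u\in L^1(\Omega_T)$. In case (II), $mF''$ is bounded. In case (I), let $\Gamma_N(s)=\int_0^{\min\{s,N\}}\sqrt{\beta'}$. By the Cauchy-Schwarz inequality, $\cE_\eps(\Gamma_N(u_\eps))\le\cE_\eps(u_\eps,\beta(u_\eps))$. Using \eqref{eq:Sweak} and (E), and letting $N\to\infty$, we get $\sqrt{\beta'(u)}\nabla u\in L^2(\Omega_T)$. Also $u^2\beta'(u)\le C(1+u^k)\in L^1(\Omega_T)$. Since $F''=\beta'-\gamma$, the claim follows.

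Let $\psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $N\ge1$ put $m^N(s)=\psi(s/N)m(s)$. For $\xi$ as in Definition~\ref{def:L}, an integration by parts gives
$$
\int_{\Omega_T}\psi(u_\eps/N)J_\eps\cdot\xi=-\int_{\Omega_T}B_\eps[u_\eps]\DIV(m^N(u_\eps)\xi)+\int_{\Omega_T}m^N(u_\eps)F''(u_\eps)\nabla u_\eps\cdot\xi.
$$
By Step 3, $m^N(u_\eps)\to m^N(u)$ in $L^2(0,T;H^1(\Omega))$. The last integrand is $\nabla\Psi(u_\eps)\cdot\xi$ for a Lipschitz function $\Psi$. So every term passes to the limit as $\eps\to0$. The derivatives $(m^N)'$ are bounded uniformly in $N$ and converge to $m'$. Letting $N\to\infty$, we obtain \eqref{eq:flux} by dominated convergence.

\step{Step 5: The energy inequality.}
Along a further subsequence, for a.e. $t$, we have $u_\eps(t)\to u(t)$ in $L^2(\Omega)$ and a.e., and $\cE_\eps(u_\eps(t))\to D\|\nabla u(t)\|^2$. In particular $u\in L^\infty(0,T;H^1(\Omega))$. We pass to the limit in \eqref{eq:energy}, using Fatou's lemma for $F(s)+C(1+s^2)$, the weak convergence of $j_\eps$, and $E_\eps[u^0]\to E[u^0]$. Since $|J|^2/m(u)=|j|^2$ on $\{m(u)>0\}$, this gives \eqref{eq:energylimit}.\qed

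\appendix

\section{Nonlocal Poincar\'e inequalities}\label{app:P}

The facts in this appendix are standard, see \cite{BBM,Ponce,HK}. We give them in the form used above.

Since $\Omega$ is Lipschitz, there are $L\ge2$ and $r_0>0$ with the following property. For $z\in\Omega$ and $0<r\le r_0$ there is an open set $P(z,r)$, called a \emph{patch}, such that
$$
V(z,r)\subset P(z,r)\subset V(z,Lr)
$$
and $P(z,r)$ is the image of a cube with side in $[2r,Lr]$ under a volume-preserving $L$-bi-Lipschitz map. Far from $\p\Omega$ one takes a cube centred at $z$. Near a point where $\Omega$ is given by $x_d>g(x')$, one takes a cube with a face on $\{x_d=0\}$ and the map $(x',x_d)\mapsto(x',x_d+g(x'))$. In particular $|V(z,r)|\ge cr^d$ for $r\le Lr_0$, and so $a_\eps\ge a_0>0$.

Fix $\varrho\in(0,\frac12]$ such that $\omega(y)\ge\omega(0)/2$ for $|y|\le2\varrho$. For $r\ge\eps$, divide the cube into $n^d$ equal cubes, where $n=\lceil L^2\sqrt d\,r/(\varrho\eps)\rceil$. Their images are the \emph{cells} of the patch. They have diameter at most $\varrho\eps$ and volume comparable to $\eps^d$. Two cells are \emph{adjacent} if the corresponding cubes share a face. If $x$ and $y$ lie in equal or adjacent cells, then $\omega_\eps(x-y)\ge c\,\eps^{-d}$.

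\begin{lem}
Let $\eps\le r\le r_0$, $P=P(z,r)$ and $p\in\{1,2\}$. For $f\in L^2(\Omega)$,
\begin{gather}
\frac1{|P|}\int_P\int_P|f(x)-f(y)|^p\le C\frac{r^p}{\eps^p}\int_P\int_P\omega_\eps(x-y)|f(x)-f(y)|^p,\label{eq:NP}\\
\|f\|^2\le Cr^2\cE_\eps(f)+Cr^{-d}\|f\|_{L^1(\Omega)}^2,\label{eq:ehrling}\\
\|f-(f)_\Omega\|^2+\|G_\eps[f]\|^2\le C\cE_\eps(f),\qquad\eps^2\|B_\eps[f]\|^2\le2\cE_\eps(f).\label{eq:gap}
\end{gather}
For $f\in H^1(\Omega)$,
\begin{equation}\label{eq:BBM}
\cE_\eps(f)\to D\|\nabla f\|^2\quad\text{as }\eps\to0.
\end{equation}
\end{lem}

\begin{proof}
For adjacent cells $Q,Q'$, both $\int_Q|f-(f)_Q|^p$ and $|Q|\,|(f)_Q-(f)_{Q'}|^p$ are at most $C\int_Q\int_{Q'}\omega_\eps(x-y)|f(x)-f(y)|^p$. So \eqref{eq:NP} follows from the discrete Poincar\'e inequality on $\{1,\dots,n\}^d$, whose constant is $Cn^p$. Summing \eqref{eq:NP} over a cover by patches with bounded overlap gives \eqref{eq:ehrling}. A cover with $r=r_0$ and the connectedness of $\Omega$ give the bound on $f-(f)_\Omega$. A cover with $r=2\eps$ and $|\nabla\omega_\eps|\le C\eps^{-d-1}$ give the bound on $G_\eps[f]$. The bound on $B_\eps[f]$ is Jensen's inequality. Finally, \eqref{eq:BBM} holds for $f\in C^\infty(\overline\Omega)$ by dominated convergence. It extends by density, since $\cE_\eps(f)\le C\|f\|_{H^1(\Omega)}^2$ by extension to $\R^d$.
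\end{proof}

We also need a pointwise version. Put
\begin{gather*}
|\nabla_\eps f|(x)=\frac1\eps\int_\Omega\omega_\eps(x-y)|f(x)-f(y)|\diff y,\\
\cI_rg(x)=\eps g(x)+\sum_{\substack{s=2^i\eps<2r\\ i\ge0}}s^{1-d}\int_{V(x,Ls)}g.
\end{gather*}
The operator $\cI_r$ is symmetric. For $r\ge\eps$ and $g\ge0$ it satisfies $\cI_rg\le Cr\cM g$ a.e., where $\cM g$ is the Hardy-Littlewood maximal function of $g$ extended by zero. Recall that $\cM$ is bounded on $L^2$.

\begin{lem}\label{lem:pointwise}
For $\eps\le r\le r_0/2$ and a.e. $x\in\Omega$,
$$
\big(|f-f(x)|\big)_{V(x,r)}\le C\,\cI_r|\nabla_\eps f|(x).
$$
\end{lem}

\begin{proof}
We use the telescoping argument of \cite{HK}. The mean of $|f-f(x)|$ over $V(x,\varrho\eps)$ is at most $C\eps|\nabla_\eps f|(x)$. By \eqref{eq:NP} with $p=1$, for $\eps\le s\le r_0$ the mean of $|f(y)-f(y')|$ over $y,y'\in V(x,s)$ is at most $Cs^{1-d}\int_{V(x,Ls)}|\nabla_\eps f|$. It remains to compare the means of $f$ over the successive sets $V(x,\varrho\eps)$, $V(x,\eps)$, $V(x,2\eps),\dots$, up to the radius $2^i\eps\in[r,2r)$.
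\end{proof}

\section{A nonlocal Lions-Villani inequality}\label{app:LV}

\begin{lem}\label{lem:LV}
Every nonnegative $u\in L^2(\Omega)$ satisfies $\cE_\eps(\sqrt u)\le C\|B_\eps[u]\|$.
\end{lem}

\begin{proof}
Put $v=\sqrt u$, $I=\cE_\eps(v)<\infty$, $b=B_\eps[u]$ and $g=|\nabla_\eps v|$, so that $\|g\|^2\le2I$. By \eqref{eq:gap}, $\cE_\eps(u)=\int_\Omega b\,(u-(u)_\Omega)\le C\|b\|\,\cE_\eps(u)^{1/2}$. Thus $\cE_\eps(u)\le C\|b\|^2$, and $u$ is constant if $b=0$. By homogeneity we may assume $\|b\|=1$, and we have to prove that $I\le C$.

Let $\delta\in(0,1)$ be a small constant, fixed in Step 2. In all the sums below, $r$ runs over the powers of $2$ in $[\eps/\delta,r_0/6]$. This set is nonempty if $\eps_0$ is small. Let $r_-$ and $r_+$ be its smallest and largest elements.

\step{Step 1: Decomposition into levels.}
Let $T_r(s)=\min\{(s/r-1)_+,1\}$ and $T=\sum_rrT_r$. Then $s=\min\{s,r_-\}+T(s)+(s-2r_+)_+$. If $s>s'\ge0$ and $T_r(s)\ne T_r(s')$, then $s>r$. Hence
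$$
(s^2-s'^2)\sum_r(T_r(s)-T_r(s'))\ge(s-s')(T(s)-T(s'))\ge(T(s)-T(s'))^2.
$$
Moreover $\cE_\eps(\min\{v,r_-\})\le Cr_-^2/\eps^2\le C_\delta$ and $\cE_\eps((v-2r_+)_+)\le C\cE_\eps(u)\le C$. Therefore
\begin{equation}\label{eq:levels}
I\le C_\delta+3\sum_r\cE_\eps(u,T_r(v)).
\end{equation}
We compare $T_r(v)$ with a Lipschitz cutoff. Let $A_r$ be the set of $x\in\Omega$ such that $v>r$ on at least half of $V(x,\delta r)$. Put
$$
\theta_r(x)=\min\{(2-\dist(x,A_r)/r)_+,1\},
$$
with $\theta_r=0$ if $A_r$ is empty.

\step{Step 2: The contribution of $\theta_r$.}
If $x\notin A_r$, Lemma~\ref{lem:pointwise} at the radius $\delta r$ gives $v(x)-r\le C\delta r\cM g(x)$. A geometric sum is at most twice its largest term, so
\begin{equation}\label{eq:geom}
\sum_{r:\ x\notin A_r}\frac{v(x)}r\le H(x):=2+C\delta\,\cM g(x),
\end{equation}
with $C$ independent of $\delta$. Let $|x-y|\le\eps$. Then $|\theta_r(x)-\theta_r(y)|\le\eps/r$, and this difference vanishes if $x$ or $y$ belongs to $A_r$. Writing $u(x)-u(y)=(v(x)-v(y))(v(x)+v(y))$, we get
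$$
\sum_r|\cE_\eps(u,\theta_r)|\le\int_\Omega gH\le CI^{1/2}+C\delta I.
$$
We fix $\delta$ so that $C\delta\le\frac16$ in this inequality.

\step{Step 3: The contribution of $T_r(v)-\theta_r$.}
Let $N=\sum_r|T_r(v)-\theta_r|$. Then $\sum_r\cE_\eps(u,T_r(v)-\theta_r)\le\|b\|\,\|N\|=\|N\|$. To estimate $N(x)$, we count the indices $r$ with a nonzero term.

If $T_r(v(x))>\theta_r(x)$, then $v(x)>r$ and $x\notin A_r$. By \eqref{eq:geom} there are at most $H(x)$ such indices. If $T_r(v(x))<\theta_r(x)$, then $v(x)<2r$ and $\dist(x,A_r)<2r$. At most two of these indices satisfy $v(x)>r/2$. For the others, $T_{r/2}(v(x))=0$, while $T_{r/2}(v)=1$ on a subset of $V(x,3r)$ of measure at least $c(\delta r)^d$. By Lemma~\ref{lem:pointwise}, this implies $\cI_{3r}|\nabla_\eps T_{r/2}(v)|(x)\ge c$. Altogether,
$$
N\le2+H+C\sum_r\cI_{3r}|\nabla_\eps T_{r/2}(v)|.
$$
The functions $T_{r/2}$ vary on disjoint intervals, so $\sum_rr\,|\nabla_\eps T_{r/2}(v)|\le2g$. For $0\le f\in L^2(\Omega)$, the symmetry of $\cI_{3r}$ gives
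$$
\sum_r\int_\Omega f\,\cI_{3r}|\nabla_\eps T_{r/2}(v)|\le C\int_\Omega\cM f\sum_rr\,|\nabla_\eps T_{r/2}(v)|\le C\|f\|\,\|g\|.
$$
By duality, $\|N\|\le C(1+I^{1/2})$. Inserting Steps 2 and 3 into \eqref{eq:levels}, we obtain $I\le\frac12I+C(1+I^{1/2})$. Hence $I\le C$.
\end{proof}

\end{document}
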